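\documentclass[reprint,prl,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bopt}{\mathcal{B}_{\rm opt}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal Relaxation Signatures of Nonconservative Driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auconi and Ito recently bounded the steady-state entropy production rate of a Markov jump process by the relaxation gap, which is computed from a relaxing distribution and its first two time derivatives. Their bound requires a microscopic mixing rate, and on a uniform cycle of $n$ states it captures a fraction $\mathcal{O}(n^{-3})$ of the dissipation. We eliminate the mixing rate by using the decay of a fourth moment. The resulting closed-form bound holds for perturbations of any size and also for Fokker--Planck dynamics. When the mixing rate is known, a refinement strictly improves the earlier bound. We then characterize the best bound that the relaxation data permit, and give a necessary and sufficient condition for them to be compatible with detailed balance. The optimal bound assumes nothing about the network. Nevertheless, we prove that it equals the entropy production rate on every cycle, with arbitrary length and arbitrary rates, for almost every initial distribution after a finite transient.
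\end{abstract}

\maketitle

The entropy production rate of a nonequilibrium steady state (NESS) is determined by the probability fluxes between states~\cite{schnakenberg}. Most methods for inferring it therefore follow individual systems in time, through current fluctuations~\cite{barato,otsubo}, transition statistics~\cite{skinner,kim}, or the asymmetry of cross-correlations~\cite{ohga,shiraishi23,vanvu,raux,ma}. Ensemble experiments often provide only the occupation probabilities during a relaxation. Auconi and Ito~\cite{auconi} showed that these already carry a signature of driving, the relaxation gap, and that the gap bounds the dissipation from below.

Their bound contains the fastest mixing rate $\kappa$~\cite{kolchinsky}, which must be supplied separately. It also loosens quickly as the network grows, and they asked whether the global maximization that defines $\kappa$ can be avoided. Related bounds maximize over the amplitude of an observable instead~\cite{shiraishi23,gu}. Ma, Zhang, and Gu~\cite{ma} sharpened these to an inequality that is saturated by uniform cycles. The bounds of Raux, Maier, and Seifert~\cite{raux} and of Zheng~\cite{zheng} need no maximization, but they contain a two-time fluctuation measured on trajectories. These works leave open how much dissipation the relaxation data certify by themselves.

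Here we answer this question. We first derive a closed-form bound on the relaxation gap that needs neither a maximization nor trajectories. We then characterize the optimal bound, which is at least as large as every bound built from the same data. Our main theorem states that the optimal bound is exact on cycles with arbitrary nonuniform rates, at any distance from equilibrium. Its proof rests on a transformation that removes crossing transitions from a network without changing the data or raising the dissipation.

\paragraph*{Setup.}

We study an ergodic Markov jump process $d_t\bm p=M\bm p$ on $n$ states, where $M_{ij}$ is the rate of the jump $j\to i$ and every allowed jump can be reversed. Let $\bm p^*$ be the steady state and $\av f\equiv\sum_i p_i^*f_i$. The stationary fluxes are $W^*_{ij}\equiv M_{ij}p_j^*$ for $i\ne j$, with $W_{ii}^*\equiv0$. They define the currents $J^*_{ij}\equiv W^*_{ij}-W^*_{ji}$ and the activities $A^*_{ij}\equiv W^*_{ij}+W^*_{ji}$. Stationarity reads
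\begin{equation}\label{balance}
\sum_j (W^*_{ij}-W^*_{ji})=0 ,
\end{equation}
so that $\sum_{i,j}W^*_{ij}(g_j-g_i)=0$ for every function $g$ of the state. The entropy production rate is $\sigma^*=\sigma(W^*)$, where
\begin{equation}\label{EP}
\sigma(W)\equiv\sum_{i<j}s(W_{ij},W_{ji}),\quad s(x,y)\equiv(x-y)\ln\frac xy .
\end{equation}
We set $s(0,0)=0$, and $s=\infty$ if exactly one argument vanishes. With $h(\theta)\equiv1+\theta-e^{-\theta}$, an increasing bijection of $\mathbb R$, one has the representation~\cite{kim}
\begin{equation}\label{srep}
s(x,y)=\sup_\theta\,[\,x\,h(\theta)+y\,h(-\theta)\,].
\end{equation}
Indeed, the $\theta$ derivative of the bracket is $(1+e^{-\theta})(x-ye^\theta)$, so the maximum lies at $e^\theta=x/y$. Hence $s$ is convex, lower semicontinuous, homogeneous of degree one, and subadditive.

\paragraph*{Finite perturbations.}

Write $p_i=p_i^*(1+u_i)$, with no restriction on the size of $u$, and denote time derivatives by dots. By the \emph{data} we mean $\bm p^*$, $\bm p$, $\dot{\bm p}$, and $\ddot{\bm p}$ at one instant. We represent state $i$ by the point $z_i\equiv(u_i,\dot u_i)$ and call this planar configuration the \emph{portrait}. The data fix both $z_i$ and $\dot z_i$. By Eq.~\eqref{balance}, the master equation and its time derivative are equivalent to
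\begin{equation}\label{motion}
p_i^*\dot z_i=\sum_jW^*_{ij}(z_j-z_i).
\end{equation}
With $x\times y\equiv x_1y_2-x_2y_1$, this gives
\begin{equation}\label{gap}
\cG\equiv\tfrac12d_t^2\av{u^2}-2\av{\dot u^2}
=\av{z\times\dot z}=\sum_{i<j}J^*_{ij}\,z_i\times z_j .
\end{equation}
For small $u$, $\av{u^2}/2$ is the Kullback--Leibler divergence from $\bm p^*$, and $\av{\dot u^2}$ is the Fisher information with respect to time. Then $\cG$ is the relaxation gap of Ref.~\cite{auconi}, and the bound derived there is
\begin{equation}\label{AI}
\sigma^*\ge\cB\equiv\frac{\cG^2}{\kappa\,\cC},\qquad
\kappa\equiv\max_{i\ne j}\frac{A^*_{ij}}{2p_i^*p_j^*},
\end{equation}
with $\cC\equiv\av{u^2}\av{\dot u^2}-\av{u\dot u}^2$. All bounds below are invariant under a rescaling of $u$, so they apply to weak and strong perturbations alike.

\paragraph*{Relaxation gap without the mixing rate.}

Let $|\cdot|$ be any time-independent Euclidean norm on the plane whose unit disk has area $\pi$, and let $\cG\neq0$. Our first result, derived near the end of this Letter, is
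\begin{equation}\label{B4}
\sigma^*\ge\cB_4\equiv\frac{4\,\cG^2}{-d_t\av{|z|^4}} .
\end{equation}
The denominator is positive. It equals $-4\av{|z|^2z\cdot\dot z}$ and is thus fixed by the data. Choosing $|z|^2=\omega u^2+\dot u^2/\omega$ and optimizing over $\omega>0$ gives
\begin{equation}\label{explicit}
\sigma^*\ge\frac{2\,\cG^2}{\sqrt{d_t\av{u^4}\;d_t\av{\dot u^4}}-d_t\av{u^2\dot u^2}} .
\end{equation}
Some quantity beyond second moments is unavoidable once $\kappa$ is dropped, as an example in the Supplementary Materials (SM) shows.

Kinetic information, when available, sharpens the bound. Let $K$ be any upper bound on the mean jump rate $K^*\equiv\sum_{i<j}A^*_{ij}$, and let $\Psi(x)\equiv2\sqrt x\tanh^{-1}\!\sqrt x$. Then
\begin{equation}\label{BK}
\begin{gathered}
\sigma^*\ge\cB_K\equiv K\,\Psi\!\left(\frac{\cG^2}{KV}\right),\\
V\equiv-\frac12d_t\av{|z|^4}-\frac{(d_t\av{|z|^2})^2}{4K}.
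\end{gathered}
\end{equation}
If $\kappa$ is known, one may take $K=\kappa$ and replace $V$ by $\min(V,2\kappa\cC)$. Since $\Psi(x)>2x$ for $x>0$, this gives $\cB_K>\cB$ for every network and every perturbation with a nonzero gap.

For an oscillatory mode $u=\mathrm{Re}(we^{\lambda t})$ with $\lambda=-\lambda_R+\mathrm i\lambda_I$, Eq.~\eqref{B4} becomes (see the SM)
\begin{equation}\label{mode}
\sigma^*\ge\frac{\av{|w|^2}^2}{\av{|w|^4}}\;\frac{\lambda_I^2}{\lambda_R}.
\end{equation}
The inequality without the prefactor was conjectured for the slowest mode~\cite{oberreiter} and disproved by Shiraishi~\cite{shiraishi26}. Gu~\cite{gu} proved it with the prefactor $\av{|w|^2}/\max_i|w_i|^2$, which never exceeds the participation ratio in Eq.~\eqref{mode}. The gain can be arbitrarily large. For the collective mode of $N$ independent cycles, our prefactor stays above $1/2$, while the bounds of Refs.~\cite{gu,ma} decay as $1/N$ and $\cB$ decays exponentially (see the SM).

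\paragraph*{The optimal bound.}

Call a set of fluxes $W_{ij}\ge0$ \emph{compatible} if it satisfies Eqs.~\eqref{balance} and \eqref{motion} in place of $W^*$. This means that the rates $W_{ij}/p_j^*$ reproduce the data. Following the strategy that Skinner and Dunkel used for transition statistics~\cite{skinner}, we define
\begin{equation}\label{primal}
\Bopt\equiv\inf\{\sigma(W): W\text{ compatible}\}\le\sigma^* .
\end{equation}
No generally valid bound that depends only on the data can exceed $\Bopt$. To see this, take a compatible $W$ with finite $\sigma(W)$. For $0<\varepsilon<1$, the fluxes $(1-\varepsilon)W+\varepsilon W^*$ define an ergodic process with reversible jumps and the same data, and it dissipates at most $(1-\varepsilon)\sigma(W)+\varepsilon\sigma^*$. Thus $\Bopt$ dominates $\cB_4$, and also the enclosing-disk bounds of Refs.~\cite{shiraishi23,gu,ma} applied to the observables $(u,\dot u)$ or their linear combinations. A known $\kappa$ adds the linear constraints $W_{ij}+W_{ji}\le2\kappa p_i^*p_j^*$, and the constrained infimum is then at least $\cB_K>\cB$.

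Assume now that the points $z_i$ are distinct. Our second result, derived in the SM, is that the infimum is attained and equals
\begin{equation}\label{dual}
\Bopt=\sup_{a,g}\,\av{a\cdot\dot z}.
\end{equation}
The supremum runs over vectors $a_i\in\mathbb R^2$ and numbers $g_i$ such that, for all $i\neq j$,
\begin{equation}\label{admissible}
\begin{gathered}
h^{-1}(U_{ij})+h^{-1}(U_{ji})\le0,\\
U_{ij}\equiv a_i\cdot(z_j-z_i)+g_j-g_i .
\end{gathered}
\end{equation}
This is a convex program in $3n$ variables, and each feasible point certifies $\sigma^*\ge\av{a\cdot\dot z}$.

We also obtain a complete test of detailed balance. The data can be reproduced by symmetric fluxes, that is, $\Bopt=0$, if and only if
\begin{equation}\label{test}
\begin{gathered}
\av{a\cdot\dot z}\le0\quad\text{for every $a$ satisfying}\\
(a_i-a_j)\cdot(z_i-z_j)\ge0\quad\text{for all } i,j.
\end{gathered}
\end{equation}
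This is the known condition for a web of cables under tension to support the loads $-p_i^*\dot z_i$ at the points $z_i$~\cite{bouchitte}. In that analogy $-\cG$ is the total torque of the loads, and the criterion $\cG=0$ of Ref.~\cite{auconi} tests only the rigid rotations $a$. The SM gives a five-state example in which $\cG=0$ but $\Bopt>0$.

\paragraph*{Biased cycles with arbitrary rates.}

Consider a cycle of $n\ge3$ states whose only transitions are $i\to i\pm1 \pmod n$, with $2n$ arbitrary positive rates. Our main result is that, for every initial distribution outside a set of measure zero, there is a finite time $t_0$ such that
\begin{equation}\label{exact}
\Bopt(t)=\sigma^*\qquad\text{for all } t\ge t_0 .
\end{equation}
The infimum in Eq.~\eqref{primal} runs over all networks on the $n$ states. An observer who does not know the topology can therefore certify the entire dissipation from the data at one instant.

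For a driven cycle, equality holds whenever $z_1,\dots,z_n$ are the consecutive vertices of a strictly convex polygon, and the relaxation itself brings the portrait into this shape. If the perturbation is a slowest mode and this mode oscillates, one can take $t_0=0$. The tightness is also stable under weak additional transitions (see the SM).

For comparison with the closed forms, take uniform rates $k_\pm$ and the first Fourier mode, with $\gamma\equiv(k_+-k_-)/(k_++k_-)$. The tightness found in Ref.~\cite{auconi} and that of Eq.~\eqref{B4} are
\begin{equation}\label{uniform}
\frac{\cB}{\sigma^*}=\frac{4\gamma\sin^2(2\pi/n)}{n\tanh^{-1}\gamma},\quad
\frac{\cB_4}{\sigma^*}=\frac{\gamma\cos^2(\pi/n)}{\tanh^{-1}\gamma}.
\end{equation}
The first ratio is at most $16\pi^2/n^3$, whereas the second tends to one as $n\to\infty$ at fixed cycle affinity. With $K=K^*$, Eq.~\eqref{BK} is an equality for all $n$ and $\gamma$.

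\paragraph*{Fokker--Planck dynamics.}

Consider $\partial_tP=-\nabla\cdot(\bm FP-T\nabla P)$, with stationary velocity $\bm\nu^*=\bm F-T\nabla\ln P^*$ and $\sigma^*=\av{\|\bm\nu^*\|^2}/T$. With $u=P/P^*-1$, Eqs.~\eqref{B4}, \eqref{explicit}, and \eqref{mode} hold without change (see the SM). They require neither the temperature nor any spatial gradient.

The continuous bound of Ref.~\cite{auconi} is $\sigma^*\ge\cG^2/(4\mu\av{\dot u^2})$, with $\mu\equiv T\sup\|\nabla u\|^2$. If $\mu$ is known, it can be strictly improved to
\begin{equation}\label{FPmu}
\sigma^*\ge\frac{\cG^2}{4\mu\left[\av{\dot u^2}-\av{u\dot u}^2/\av{u^2}\right]} .
\end{equation}
For a constant force $F$ on the unit circle and $u\propto\cos x$, the earlier bound captures the fraction $F^2/[2(F^2+T^2)]<1/2$ of $\sigma^*=F^2/T$. Equation~\eqref{B4} is then an equality for every $F\neq0$.

\paragraph*{Derivation of Eqs.~\eqref{B4} and \eqref{BK}.}

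Define $V^*\equiv\sum_{i<j}A^*_{ij}(z_i\times z_j)^2$. The Cauchy--Schwarz inequality applied to Eq.~\eqref{gap} gives $\cG^2\le V^*\sum (J^*_{ij})^2/A^*_{ij}$, where the sum runs over the edges. The function $\Psi(x)=2\sum_{k\ge1}x^k/(2k-1)$ is increasing and convex, and $\sigma^*=\sum A^*_{ij}\Psi[(J^*_{ij}/A^*_{ij})^2]$. Jensen's inequality therefore yields
\begin{equation}\label{TUR}
\sigma^*\ge K^*\Psi\!\left(\frac{\cG^2}{K^*V^*}\right)\ge\frac{2\cG^2}{V^*}.
\end{equation}
This step is a known short-time uncertainty relation~\cite{otsubo,vo}, and its last member is the short-time bound of Ref.~\cite{raux}. By the series for $\Psi$, the middle member decreases in both $K^*$ and $V^*$, so these may be replaced by upper bounds.

The new step bounds $V^*$ by the data. For $x,y\in\mathbb R^2$, expanding with $(x\times y)^2=|x|^2|y|^2-(x\cdot y)^2$ verifies
\begin{align}\label{identity}
&\tfrac12|y|^4-\tfrac12|x|^4-2|x|^2\,x\cdot(y-x)\nonumber\\
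&\quad=(x\times y)^2+[x\cdot(y-x)]^2+\tfrac12(|y|^2-|x|^2)^2 .
\end{align}
Set $x=z_i$ and $y=z_j$, multiply by $W^*_{ij}$, and sum over $i$ and $j$. By Eqs.~\eqref{balance} and \eqref{motion}, the left side becomes $-2\av{|z|^2z\cdot\dot z}=-\frac12d_t\av{|z|^4}$. On the right side, the first term gives $V^*$. The second gives at least $\av{z\cdot\dot z}^2/K^*$ by the Cauchy--Schwarz inequality, and the third is nonnegative. Hence
\begin{equation}
V^*\le V\le-\tfrac12d_t\av{|z|^4},
\end{equation}
which proves both bounds. The version with $\kappa$ follows from $A^*_{ij}\le2\kappa p_i^*p_j^*$, which gives $K^*\le\kappa$ and, as in Ref.~\cite{auconi}, $V^*\le2\kappa\cC$.

\paragraph*{Derivation of Eq.~\eqref{exact}.}

We first show that, for any portrait with distinct points, some minimizer of Eq.~\eqref{primal} has no two edges that cross when drawn as straight segments. Every compatible $W$ obeys
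\begin{equation}\label{compact}
\sum_{i,j}W_{ij}|z_j-z_i|^2=-2\av{z\cdot\dot z},
\end{equation}
so the compatible fluxes form a compact set. Since $\sigma$ is lower semicontinuous, the minimizers form a nonempty compact set. Among them, choose $W$ with the largest total activity $\sum_{i,j}W_{ij}$. Each of its edges carries flux in both directions, because $\sigma(W)\le\sigma^*<\infty$.

Suppose that two of its edges, labeled $\{1,3\}$ and $\{2,4\}$, cross at an interior point. Equating the two convex combinations that represent this point gives numbers $\ell_1,\ell_3>0$ and $\ell_2,\ell_4<0$ with
\begin{equation}\label{affine}
\sum_i\ell_i=0,\qquad\sum_i\ell_iz_i=0 .
\end{equation}
Choose $\rho_1,\dots,\rho_4>0$ such that
\begin{equation}\label{rho}
\frac{\rho_1}{\rho_3}=\frac{W_{13}}{W_{31}},\quad
\frac{\rho_2}{\rho_4}=\frac{W_{24}}{W_{42}},\quad
\sum_i\ell_i\rho_i=0 .
\end{equation}
The last condition is met by rescaling the pair $(\rho_2,\rho_4)$. For $i\ne j$ among these four states, set
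\begin{equation}\label{uncross}
W'_{ij}=W_{ij}-\varepsilon\,\ell_i\ell_j\rho_i ,
\end{equation}
and leave all other fluxes unchanged. This moves flux from the diagonals of the quadrilateral to its sides, and $W'\ge0$ for small $\varepsilon>0$. For constant $\rho$ it is the four-point self-stress used in rigidity theory~\cite{rote}. The weights $\rho_i$ adapt it to driven edges.

The fluxes $W'$ are compatible, because $\sum_j\ell_j(\rho_i-\rho_j)=0$ preserves Eq.~\eqref{balance} and $\sum_j\ell_j(z_j-z_i)=0$ preserves Eq.~\eqref{motion}. On each diagonal the two fluxes shrink by a common factor, so $s$ decreases by exactly $\varepsilon\ell_i\ell_js(\rho_i,\rho_j)$. On each side, subadditivity shows that $s$ increases by at most $\varepsilon|\ell_i\ell_j|s(\rho_i,\rho_j)$. Therefore
\begin{align}\label{nocost}
\frac{\sigma(W)-\sigma(W')}{\varepsilon}&\ge\sum_{i<j}\ell_i\ell_j(\rho_i-\rho_j)\ln\frac{\rho_i}{\rho_j}\nonumber\\
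&=\Big(\sum_i\ell_i\Big)\Big(\sum_j\ell_j\rho_j\ln\rho_j\Big)\nonumber\\
&\quad-\Big(\sum_i\ell_i\rho_i\Big)\Big(\sum_j\ell_j\ln\rho_j\Big)=0 .
\end{align}
So $W'$ is also a minimizer. Its total activity exceeds that of $W$ by $\varepsilon\sum_i\ell_i^2\rho_i>0$, a contradiction. Thus $W$ has no crossing edges.

Now let the true network be a cycle whose portrait is a strictly convex polygon in cyclic order. We show that $W=W^*$. Call an edge of $W$ between nonadjacent states a chord, and put $X\equiv W-W^*$. If $j\neq i$ is not adjacent to $i$, convexity gives $z_j-z_i=\alpha^+_{ij}(z_{i+1}-z_i)+\alpha^-_{ij}(z_{i-1}-z_i)$ with $\alpha^\pm_{ij}>0$. Equation~\eqref{motion} requires $\sum_jX_{ij}(z_j-z_i)=0$. The two sides meeting at $z_i$ are linearly independent, so
\begin{equation}\label{rows}
X_{i,i\pm1}=-\sum_{j\ne i-1,i,i+1}\alpha^\pm_{ij}W_{ij}.
\end{equation}
Both entries are negative if $i$ has a chord, and both vanish otherwise.

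Some state $k$ has no chord. Indeed, if there are chords, take one that cuts off an arc with the fewest states, and let $k$ lie strictly inside this arc. A chord at $k$ would either cross the chosen one or cut off a smaller arc. At a state $k$ without chords, Eq.~\eqref{balance} gives
\begin{equation}
X_{k-1,k}+X_{k+1,k}=X_{k,k-1}+X_{k,k+1}=0 .
\end{equation}
By Eq.~\eqref{rows}, neither neighbor of $k$ has a chord. Repeating this argument around the cycle excludes all chords. Hence $X=0$ and $\Bopt=\sigma(W^*)=\sigma^*$.

Finally, the SM shows that the portrait of a driven cycle is such a polygon at all sufficiently late times, for almost every initial distribution. For an undriven cycle, $0\le\Bopt\le\sigma^*=0$. This proves Eq.~\eqref{exact}.

\paragraph*{Discussion.}

A relaxing distribution and its first two derivatives bound the steady-state dissipation without any kinetic input. The best such bound is given by Eq.~\eqref{dual}, and on cycles it recovers the dissipation in full. The derivatives can be replaced by finite differences of three snapshots without losing the validity of the jump-process bounds (see the SM).

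Our results assume that all states are resolved, and we do not claim exactness for general networks with several cycles. Bounds that use extra information, such as $\kappa$ or the trajectory quantity $V^*$, may exceed the unconstrained $\Bopt$ there. Such information enters Eq.~\eqref{primal} as additional linear constraints. We have also assumed exact data. The portrait shrinks at late times and can become thin, so the effect of sampling noise on Eq.~\eqref{exact} remains to be quantified.

\begin{thebibliography}{99}
\bibitem{schnakenberg} J. Schnakenberg, Rev. Mod. Phys. \textbf{48}, 571 (1976).
\bibitem{barato} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{otsubo} S. Otsubo, S. Ito, A. Dechant, and T. Sagawa, Phys. Rev. E \textbf{101}, 062106 (2020).
\bibitem{skinner} D. J. Skinner and J. Dunkel, Proc. Natl. Acad. Sci. U.S.A. \textbf{118}, e2024300118 (2021).
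\bibitem{kim} D.-K. Kim, Y. Bae, S. Lee, and H. Jeong, Phys. Rev. Lett. \textbf{125}, 140604 (2020).
\bibitem{ohga} N. Ohga, S. Ito, and A. Kolchinsky, Phys. Rev. Lett. \textbf{131}, 077101 (2023).
\bibitem{shiraishi23} N. Shiraishi, Phys. Rev. E \textbf{108}, L042103 (2023).
\bibitem{vanvu} T. Van Vu, V. T. Vo, and K. Saito, Phys. Rev. Research \textbf{6}, 013273 (2024).
\bibitem{raux} P. Raux, A. M. Maier, and U. Seifert, Lower bounds on entropy production from dynamical correlation functions, Phys. Rev. E \textbf{114}, 054139 (2026).
\bibitem{ma} H. Ma, W. Zhang, and J. Gu, Inferring entropy production from correlation asymmetry, arXiv:2611.38858.
\bibitem{auconi} A. Auconi and S. Ito, Information-geometric signatures of nonconservative driving, arXiv:2605.03757.
\bibitem{kolchinsky} A. Kolchinsky, N. Ohga, and S. Ito, Phys. Rev. Research \textbf{6}, 013082 (2024).
\bibitem{gu} J. Gu, Dissipation-coherence tradeoff for stochastic oscillations, Phys. Rev. E \textbf{113}, 064130 (2026).
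\bibitem{zheng} C. Zheng, Spectral-current bounds on dissipation in stochastic oscillations, arXiv:2612.03519.
\bibitem{oberreiter} L. Oberreiter, U. Seifert, and A. C. Barato, Phys. Rev. E \textbf{106}, 014106 (2022).
\bibitem{shiraishi26} N. Shiraishi, Second largest eigenvalue does not bound stationary entropy production, arXiv:2609.34352.
\bibitem{bouchitte} G. Bouchitt\'e, O. Mattei, G. W. Milton, and P. Seppecher, On the forces that cable webs under tension can support and how to design cable webs to channel stresses, arXiv:1810.12421.
\bibitem{vo} V. T. Vo, T. Van Vu, and Y. Hasegawa, J. Phys. A \textbf{55}, 405004 (2022).
\bibitem{rote} G. Rote, F. Santos, and I. Streinu, Expansive motions and the polytope of pointed pseudo-triangulations, in \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift} (Springer, 2003).
\bibitem{rockafellar} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970).
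\bibitem{karlin} S. Karlin and J. McGregor, Pacific J. Math. \textbf{9}, 1141 (1959).
\bibitem{benavraham} T. Ben-Avraham, G. Sharon, Y. Zarai, and M. Margaliot, IEEE Trans. Autom. Control \textbf{65}, 941 (2020).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplementary Materials for ``Optimal Relaxation Signatures of Nonconservative Driving''}
\end{center}

\section*{I. Derivation of Eq.~(\ref{dual})}

Fix distinct points $z_i$. For $b_i\in\mathbb R^2$ and $c_i\in\mathbb R$, let $\Theta(b,c)$ be the infimum of $\sigma(W)$ over all $W\ge0$ with
\begin{equation}\label{Sconstraints}
\sum_jW_{ij}(z_j-z_i)=b_i,\qquad \sum_j(W_{ji}-W_{ij})=c_i ,
\end{equation}
and let $\Theta=\infty$ if there is no such $W$. Then $\Bopt$ is the value of $\Theta$ at $b_i=p_i^*\dot z_i$ and $c=0$. The function $\Theta$ is nonnegative, convex, and positively homogeneous, with $\Theta(0,0)=0$.

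From $|z_j-z_i|^2=|z_j|^2-|z_i|^2-2z_i\cdot(z_j-z_i)$ we find
\begin{equation}\label{Sbounded}
\sum_{i,j}W_{ij}|z_j-z_i|^2=\sum_i\left(c_i|z_i|^2-2b_i\cdot z_i\right),
\end{equation}
which contains Eq.~\eqref{compact}. The feasible set is therefore compact, and the infimum is attained whenever it is finite. If $(b,c)$ runs through a convergent sequence, the corresponding minimizers stay bounded by Eq.~\eqref{Sbounded}, and each of their limit points is feasible for the limiting $(b,c)$. Since $\sigma$ is lower semicontinuous, so is $\Theta$.

A proper, lower semicontinuous, positively homogeneous convex function is the supremum of the linear functions below it (Ref.~\cite{rockafellar}, Corollary 13.2.1). Under Eq.~\eqref{Sconstraints},
\begin{equation}
\sum_i(a_i\cdot b_i+g_ic_i)=\sum_{i,j}W_{ij}U_{ij}.
\end{equation}
This linear function lies below $\Theta$ exactly when $\sum_{i,j}W_{ij}U_{ij}\le\sigma(W)$ for all $W\ge0$. The condition separates over pairs of states into
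\begin{equation}\label{Spair}
xU_{ij}+yU_{ji}\le s(x,y)\qquad\text{for all }x,y\ge0 .
\end{equation}
Put $\theta=h^{-1}(U_{ij})$. If $U_{ji}\le h(-\theta)$, then Eq.~\eqref{Spair} follows from Eq.~\eqref{srep}. Conversely, Eq.~\eqref{Spair} at $x=e^\theta$ and $y=1$ gives $U_{ji}\le h(-\theta)$. Hence Eq.~\eqref{Spair} is equivalent to Eq.~\eqref{admissible}, which proves Eq.~\eqref{dual}. Equation~\eqref{Spair} also shows that the feasible set of $(a,g)$ is convex.

The compactness argument still applies when the points $z_i$ vary and converge to distinct limits. Thus $\Bopt$ is lower semicontinuous in the data at every portrait with distinct points. Consider a driven cycle at a fixed time at which its portrait is a strictly convex polygon, and add reversible transitions with rates proportional to $\varepsilon$. As $\varepsilon\to0$, the data and $\sigma^*$ converge to those of the cycle. Lower semicontinuity and $\Bopt\le\sigma^*$ then give $\Bopt/\sigma^*\to1$.

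\section*{II. Derivation of Eq.~(\ref{test})}

Since the infimum is attained, $\Bopt=0$ holds exactly when some symmetric $W\ge0$, not necessarily ergodic, is compatible. For symmetric $W$, Eq.~\eqref{balance} is automatic, and
\begin{equation}
\sum_ia_i\cdot\sum_jW_{ij}(z_j-z_i)=-\sum_{i<j}W_{ij}\,(a_i-a_j)\cdot(z_i-z_j).
\end{equation}
Farkas' lemma states that a vector $b$ is a nonnegative combination of finitely many vectors $e_\alpha$ if and only if $a\cdot b\le0$ for every $a$ with $a\cdot e_\alpha\le0$ for all $\alpha$. Applying it to Eq.~\eqref{motion}, with one vector $e_\alpha$ for each pair of states, gives Eq.~\eqref{test}.

\paragraph*{Driving with a vanishing gap.}
Take the states $0,\dots,4$ with $\bm p^*=(3,3,3,3,1)/13$. Let
\begin{equation}
W^*_{01}=W^*_{12}=W^*_{20}=W^*_{04}=W^*_{43}=W^*_{30}=6/13,
\end{equation}
let the six reverse fluxes be $3/13$, and let all others vanish. For $u=(0,1,1,-1,-1)$, Eq.~\eqref{motion} gives
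\begin{equation}
\dot u=(0,-1,-2,2,3),\qquad \ddot u=(4,-1,5,-3,-15).
\end{equation}
Then $\av{u\ddot u}=\av{\dot u^2}=36/13$, so $\cG=0$. Choose $a_1=(-1,-1)$, $a_2=(-2,-1)$, and $a_0=a_3=a_4=0$. The standard scalar product $(a_i-a_j)\cdot(z_i-z_j)$ equals $1$, $2$, and $1$ for the pairs $\{1,3\}$, $\{1,4\}$, and $\{2,4\}$, and it vanishes for all other pairs. Yet $\av{a\cdot\dot z}=3/13>0$, so $\Bopt>0$. Replacing $u$ by $(u-\av u)/2$ gives a normalized positive distribution and affects neither conclusion.

\section*{III. Convexity of the portrait on a driven cycle}

Write Eq.~\eqref{motion} as $\dot u=Lu$. On a cycle, $L_{i,i\pm1}=W^*_{i,i\pm1}/p_i^*>0$, the other off-diagonal entries vanish, and $L\bm1=0$. We use the classical positivity of determinants of odd order for nearest-neighbor dynamics on a circle~\cite{karlin,benavraham}, and give the argument in full. Let
\begin{equation}
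\Delta_{ijk}\equiv(z_j-z_i)\times(z_k-z_i).
\end{equation}
These are the components of the exterior product $\Delta=\bm1\wedge u\wedge\dot u$. They are invariant under cyclic permutations of $(i,j,k)$, so we keep one component for each set of three states, listed in cyclic order. Suppose that all these components are nonzero and have the same sign. Then, for every $i$, all other points lie strictly on the same side of the line through $z_i$ and $z_{i+1}$. The portrait is thus a strictly convex polygon in cyclic order.

Each of $\bm1$, $u$, and $\dot u$ solves $\dot f=Lf$, and hence
\begin{equation}
\dot\Delta_{ijk}=\sum_m\left(L_{im}\Delta_{mjk}+L_{jm}\Delta_{imk}+L_{km}\Delta_{ijm}\right)\equiv(L^{[3]}\Delta)_{ijk}.
\end{equation}
Moving one index to a neighboring state either repeats an index, which gives zero, or preserves the cyclic order. The matrix $L^{[3]}$ therefore has nonnegative off-diagonal entries. It is irreducible, because such moves connect any two sets of three states. By the Perron--Frobenius theorem, it has a simple real eigenvalue $\Lambda$ that exceeds the real parts of all its other eigenvalues. The right and left eigenvectors $r$ and $l$ are strictly positive, and we normalize them by $l\cdot r=1$. It follows that
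\begin{equation}
\lim_{t\to\infty}e^{-\Lambda t}\Delta(t)=Q(u(0))\,r,\qquad Q(u)\equiv l\cdot(\bm1\wedge u\wedge Lu).
\end{equation}
If $Q(u(0))\ne0$, the portrait is a strictly convex polygon at all sufficiently late times. The zero set of a nonzero quadratic form has measure zero, so it remains to show that $Q$ does not vanish identically on the space $\av u=0$.

Order the eigenvalues of $L$, with multiplicity, as $0=\lambda_0>\mathrm{Re}\,\lambda_1\ge\mathrm{Re}\,\lambda_2\ge\cdots$. Triangularizing $L$ shows that the eigenvalues of $L^{[3]}$ are the sums $\lambda_\alpha+\lambda_\beta+\lambda_\eta$ with $\alpha<\beta<\eta$. Therefore $\Lambda=\lambda_1+\lambda_2$, and for $n>3$ its strict dominance forces $\mathrm{Re}\,\lambda_2>\mathrm{Re}\,\lambda_3$. The spectral subspace of $\lambda_1$ and $\lambda_2$ is then invariant under complex conjugation and defines a real invariant plane $E$. Its elements have zero mean, because $\av{Lf}=0$ for all $f$ and $L$ is invertible on $E$.

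We claim that $L$ is not a multiple of the identity on $E$. Otherwise there would be independent real eigenvectors $f$ and $g$ with the same eigenvalue. For $Y_i\equiv f_ig_{i+1}-f_{i+1}g_i$, the relation $f_i(Lg)_i=g_i(Lf)_i$ reads
\begin{equation}\label{Swronskian}
L_{i,i+1}Y_i=L_{i,i-1}Y_{i-1}.
\end{equation}
No $Y_i$ is zero. If one were, a nontrivial combination of $f$ and $g$ would vanish at two consecutive states, and hence everywhere by the eigenvalue equation. Multiplying Eq.~\eqref{Swronskian} over $i$ then gives $\prod_iW^*_{i,i+1}=\prod_iW^*_{i+1,i}$. This says that the cycle affinity is zero, contrary to the assumption of driving.

Consequently some $u\in E$ is linearly independent of $Lu$. For this $u$, the product $\bm1\wedge u\wedge Lu$ is an eigenvector of $L^{[3]}$ with eigenvalue $\lambda_1+\lambda_2=\Lambda$. It is thus a nonzero multiple of $r$, and $Q(u)\ne0$, as required. For such a perturbation the portrait is convex at all times. If $\lambda_1$ is not real, every nonzero $u\in E$ has this property.

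\section*{IV. Derivation of Eqs.~(\ref{mode}) and (\ref{uniform})}

Let $Lw=\lambda w$ with $\lambda_I\ne0$, where $L$ generates the dynamics of $u$ on an arbitrary network, and put $\zeta=we^{\lambda t}$. The point $z=(\mathrm{Re}\,\zeta,\mathrm{Re}\,\lambda\zeta)$ is the image of $\zeta$ under a real linear map with determinant $-\lambda_I$. The norm $|z|^2\equiv|\lambda_I||\zeta|^2$ therefore has a unit disk of area $\pi$. At $t=0$,
\begin{equation}\label{Smode}
\cG=-\lambda_I^2\av{|w|^2},\qquad
d_t\av{|z|^2}=-2\lambda_R|\lambda_I|\av{|w|^2},\qquad
d_t\av{|z|^4}=-4\lambda_R\lambda_I^2\av{|w|^4}.
\end{equation}
Inserting these into Eq.~\eqref{B4} gives Eq.~\eqref{mode}. Transposing $W^*$ leaves $\sigma^*$ unchanged and turns $L$ into $M^{\mathsf T}$. The bound thus also holds for the eigenvectors of $M^{\mathsf T}$, which are the ones used in Ref.~\cite{ma}.

\paragraph*{Uniform cycle.}
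Let $\delta=2\pi/n$ and $w_j=\epsilon e^{-\mathrm i\delta j}$. Then $K^*=k_++k_-$ and
\begin{equation}
\lambda_R=K^*(1-\cos\delta),\qquad\lambda_I=K^*\gamma\sin\delta,\qquad\sigma^*=2K^*\gamma\tanh^{-1}\gamma .
\end{equation}
Since $|w|$ is constant, $\cB_4=\lambda_I^2/\lambda_R=2K^*\gamma^2\cos^2(\pi/n)$. Since $\av{w^2}=0$, we have $\cC=\lambda_I^2\av{|w|^2}^2/4$ and $\cB=4\lambda_I^2/\kappa$, with $\kappa=nK^*/2$. This gives Eq.~\eqref{uniform}. For $K=K^*$, Eq.~\eqref{Smode} gives $V=\epsilon^4\lambda_I^2K^*\sin^2\delta$. Hence $\cG^2/(KV)=\gamma^2$ and $\cB_K=\sigma^*$.

\paragraph*{Many independent cycles.}
Take $N$ independent copies of the uniform cycle, in states $j_1,\dots,j_N$. The function $w=\sum_me^{-\mathrm i\delta j_m}$ is a mode with the same eigenvalue. It satisfies $\av{w^2}=0$, $\av{|w|^2}=N$, and $\av{|w|^4}=2N^2-N$, while $\kappa=n^NK^*/2$. Therefore
\begin{equation}
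\cB_4=\frac{N}{2N-1}\,\frac{\lambda_I^2}{\lambda_R},\qquad \cB=\frac{8\lambda_I^2}{K^*n^N}.
\end{equation}
The bound of Ref.~\cite{ma}, which dominates that of Ref.~\cite{gu}, is
\begin{equation}
\sigma^*\ge\frac{\av{|w|^2}}{R^2}\,\frac{\lambda_I^2}{\lambda_R}\,\frac{\tanh^{-1}\xi}{\xi\cos^2(\pi/d)},\qquad \xi=\frac{|\lambda_I|}{\lambda_R}\tan\frac\pi d ,
\end{equation}
where $w$ takes $d$ distinct values and $R$ is the radius of their smallest enclosing disk. Here $R=N$ and $d\ge N+1$, so this bound is asymptotic to $\lambda_I^2/(N\lambda_R)$. The true dissipation is proportional to $N$, which none of these single-mode bounds captures.

\paragraph*{Second moments do not suffice.}
Multiply the stationary probabilities and fluxes of a driven uniform cycle by $q\in(0,1)$. Add a state $0$ with $p_0^*=1-q$, and join it to each of the other states by a symmetric flux $qk_0/n$ with $k_0>0$. Then $w_0=0$, $w_j=q^{-1/2}e^{-\mathrm i\delta j}$ is a mode with eigenvalue $\lambda-k_0$. All second moments of $u$ and its time derivatives are independent of $q$, whereas $\sigma^*$ is proportional to $q$. A bound that depends only on these moments and is invariant under rescaling of $u$ therefore cannot be positive here, although $\cG\ne0$. In contrast, $\cB_4=q\lambda_I^2/(\lambda_R+k_0)$ is a fixed fraction of $\sigma^*$.

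\section*{V. Finite sampling intervals}

For $\tau>0$, we use the auxiliary rate matrix $M^\tau\equiv(e^{M\tau}-1)/\tau$, as in Ref.~\cite{ma}. It has the steady state $\bm p^*$ and the fluxes $W^\tau_{ij}=(e^{M\tau})_{ij}p_j^*/\tau$ for $i\neq j$, so its mean jump rate is at most $1/\tau$. The quantity $\tau\sigma(W^\tau)$ is the relative entropy between the stationary law of the two endpoints of a path of duration $\tau$ and the law with the endpoints exchanged. The corresponding relative entropy for whole paths is $\tau\sigma^*$. The data-processing inequality thus gives $\sigma(W^\tau)\le\sigma^*$~\cite{vanvu,ma}.

Now read every dot as the forward difference $\dot f=[f(t+\tau)-f(t)]/\tau$. The data are then fixed by $\bm p^*$ and the snapshots at $t$, $t+\tau$, and $t+2\tau$, and Eqs.~\eqref{balance} and \eqref{motion} hold exactly with $W^\tau$. Read $\cG$ as $\av{z\times\dot z}$ and $d_t\av{f(z)}$ as $\av{\nabla f(z)\cdot\dot z}$. Then $\cB_4$, $\Bopt$, and $\cB_K$ with $K=1/\tau$ are lower bounds on $\sigma(W^\tau)$, and hence on $\sigma^*$.

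\section*{VI. Derivation of the Fokker--Planck bounds}

We assume smooth solutions for which the averages below are finite and the boundary terms vanish, as is the case on a torus. Inserting $P=P^*(1+u)$ and using $\nabla\cdot(P^*\bm\nu^*)=0$ gives
\begin{equation}
\dot z=\frac{T}{P^*}\nabla\cdot(P^*\nabla z)-\bm\nu^*\cdot\nabla z
\end{equation}
for both components of $z=(u,\dot u)$. The first operator is symmetric with respect to $\av{\cdot}$, and $\av{\bm\nu^*\cdot\nabla f}=0$ for every $f$. Therefore
\begin{equation}\label{SFPgap}
\cG=\av{z\times\dot z}=-\sum_k\av{\nu_k^*\;z\times\partial_kz}=2\av{\dot u\,\bm\nu^*\cdot\nabla u}.
\end{equation}
The Cauchy--Schwarz inequality gives $\cG^2\le\sigma^*T\sum_k\av{(z\times\partial_kz)^2}$, which for an eigenmode corresponds to the bound of Ref.~\cite{zheng}. An integration by parts gives
\begin{equation}
-\tfrac14d_t\av{|z|^4}=T\sum_k\av{\,|z|^2|\partial_kz|^2+2(z\cdot\partial_kz)^2\,}\ge T\sum_k\av{(z\times\partial_kz)^2}.
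\end{equation}
Combining the two inequalities proves Eq.~\eqref{B4}, and Eqs.~\eqref{explicit} and \eqref{mode} follow as before.

Since $\av{u\,\bm\nu^*\cdot\nabla u}=0$, we may replace $\dot u$ by $\dot u-\beta u$ in the last member of Eq.~\eqref{SFPgap}, for any constant $\beta$. The Cauchy--Schwarz inequality then gives $\cG^2\le4\mu\sigma^*\av{(\dot u-\beta u)^2}$, and the choice $\beta=\av{u\dot u}/\av{u^2}$ yields Eq.~\eqref{FPmu}. For $\cG\neq0$ and finite $\mu$ the improvement is strict, because $\av{u\dot u}=-T\av{\|\nabla u\|^2}<0$.

On the unit circle with constant force, $w=\epsilon e^{-\mathrm ix}$ is a mode with $\lambda=-T+\mathrm iF$. Equation~\eqref{mode} gives $\cB_4=F^2/T=\sigma^*$. The bound of Ref.~\cite{auconi}, with $\cG=-\epsilon^2F^2$, $\mu=T\epsilon^2$, and $\av{\dot u^2}=\epsilon^2(F^2+T^2)/2$, equals $F^4/[2T(F^2+T^2)]$.

\end{document}
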